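\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage[bookmarks,bookmarksnumbered]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[A short proof of rigidity for profinite actions]
{A short proof of orbit equivalence and Borel reducibility rigidity for profinite actions with spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A. Ioana determined when a left translation action $\Gamma\curvearrowright G$ on a profinite completion, assumed to have spectral gap, is orbit equivalent, stably orbit equivalent or Borel reducible to another such action $\Lambda\curvearrowright H$. His proof depends on a criterion for untwisting cocycles which comes from superrigidity theory. We give a short, self-contained proof of the full theorem that needs no such criterion. If $\theta:G\rightarrow H$ maps orbits into orbits and $t\in G$ is close to the identity, then $x\mapsto\theta(x)^{-1}\theta(xt)$ is constant on more than two thirds of $G$. We show that this constant, as a function of $t$, is a continuous homomorphism, and that a conjugate of it gives the required isomorphism.
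\end{abstract}

\maketitle

\section{Introduction and statement of main results}

\subsection{Introduction}
The purpose of this paper is to give an elementary proof of the main theorem of A. Ioana's paper \cite{Io13}. That theorem says that, in the presence of spectral gap, the orbit equivalence relation of a translation action on a profinite completion determines the underlying inclusion of groups, up to passing to open subgroups. It applies to the congruence completions of all non-amenable subgroups of $SL_2(\mathbb Z)$, by work of J. Bourgain and P. Varj\'{u} \cite{BV10}. In \cite{Io13} it was used to settle a conjecture of S. Thomas \cite{Th01}, and to produce explicit uncountable families of actions of free groups that are pairwise orbit inequivalent and Borel incomparable.

We first fix terminology. For Borel actions $\Gamma\curvearrowright X$ and $\Lambda\curvearrowright Y$ of countable groups on standard Borel spaces, we write $\mathcal R(\Gamma\curvearrowright X)$ and $\mathcal R(\Lambda\curvearrowright Y)$ for the relations of lying in the same orbit. Call a Borel map $\theta$ with values in $Y$ a {\it reduction on} a Borel set $A\subset X$ if
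\begin{equation}\label{red}
y\in\Gamma x\;\Longleftrightarrow\;\theta(y)\in\Lambda\theta(x),\;\;\;\text{for all $x,y\in A$.}
\end{equation}
If there is a reduction on $X$, then $\mathcal R(\Gamma\curvearrowright X)$ is {\it Borel reducible} to $\mathcal R(\Lambda\curvearrowright Y)$.

Now suppose that the actions preserve probability measures $\mu$ and $\nu$ (in short, are {\it p.m.p.}). They are {\it stably orbit equivalent} if there are non-null Borel sets $A\subset X$, $B\subset Y$ and a Borel isomorphism $\theta:A\rightarrow B$ which satisfies \eqref{red} and carries the normalized restriction of $\mu$ to that of $\nu$. They are {\it orbit equivalent} if $A$ and $B$ can be taken conull. Finally, $\Gamma\curvearrowright(X,\mu)$ has {\it spectral gap} if no sequence of unit vectors $\xi_n\in L^2(X,\mu)$ of mean zero satisfies $\|\xi_n\circ g-\xi_n\|_2\rightarrow 0$ for every $g\in\Gamma$. Such an action is in particular ergodic.

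\subsection{Orbit equivalence and Borel reducibility rigidity}
We denote by $m_G$ the Haar probability measure of a compact group $G$. Subgroups always act by left translation. The following is \cite[Theorem A]{Io13}.

\begin{main}[Ioana]\label{A}
Let $\{\Gamma_n\}_n$ and $\{\Lambda_n\}_n$ be descending chains of finite index normal subgroups of countable groups $\Gamma$ and $\Lambda$, each chain having trivial intersection. View $\Gamma$ and $\Lambda$ as dense subgroups of $G=\varprojlim\Gamma/\Gamma_n$ and $H=\varprojlim\Lambda/\Lambda_n$, and suppose that $\Gamma\curvearrowright(G,m_G)$ has spectral gap. Consider triples $(G_0,H_0,\delta)$ consisting of an open subgroup $G_0<G$, a closed subgroup $H_0<H$ and a continuous isomorphism $\delta:G_0\rightarrow H_0$ such that
$$\delta(\Gamma\cap G_0)=\Lambda\cap H_0.$$
\begin{enumerate}
\item The actions $\Gamma\curvearrowright(G,m_G)$ and $\Lambda\curvearrowright(H,m_H)$ are stably orbit equivalent if and only if there is such a triple with $H_0$ open. They are orbit equivalent if and only if there is such a triple with $H_0$ open and $[G:G_0]=[H:H_0]$.
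\item $\mathcal R(\Gamma\curvearrowright G)$ is Borel reducible to $\mathcal R(\Lambda\curvearrowright H)$ if and only if there is such a triple.
\end{enumerate}
\end{main}

We will deduce Theorem \ref{A} from the next statement. It says that a map which sends orbits into orbits agrees with a translate of a homomorphism on most of some open coset.

\begin{main}\label{B}
Let $\Gamma$ be a countable dense subgroup of a metrizable profinite group $G$ such that $\Gamma\curvearrowright(G,m_G)$ has spectral gap, and let $\Lambda$ be a countable subgroup of a Polish group $H$. Suppose that a Borel map $\theta:G\rightarrow H$ satisfies $\theta(\Gamma x)\subset\Lambda\theta(x)$, for almost every $x\in G$.

Then there are an open normal subgroup $G_0<G$, a continuous homomorphism $\delta:G_0\rightarrow H$ and a point $x_0\in G$ with the following properties:
\begin{enumerate}
\item The set $E=\{g\in G_0\;|\;\theta(gx_0)=\delta(g)\theta(x_0)\}$ satisfies $m_G(E)>\frac{2}{3}m_G(G_0)$.
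\item For every $g\in G_0$, the set $\{x\in G\;|\;\theta(gx)=\delta(g)\theta(x)\}$ has positive measure.
\end{enumerate}
\end{main}

\subsection{Comments on the proofs}
Both the proof in \cite{Io13} and ours start from the maps
$$\rho_t(x)=\theta(x)^{-1}\theta(xt).$$
Ioana observed that $\rho_t$ is almost $\Gamma$-invariant when $t$ is close to the identity, so that spectral gap forces it to take a single value $\sigma(t)$ on most of $G$. This observation, which appears below as Lemma \ref{majority} and Claim 1, is taken from \cite[Lemma 2.5 and proof of Theorem 4.1]{Io13}.

In \cite{Io13}, the existence of $\sigma(t)$ serves only to show that the cocycle $w(g,x)=\theta(gx)\theta(x)^{-1}$ changes little under right translation of $x$, uniformly in $g\in\Gamma$. The main work is then done by a criterion for untwisting such cocycles \cite[Theorem 3.1]{Io13}, whose two proofs are completed by appealing to the proofs of the superrigidity theorems of Ioana \cite[Theorem B]{Io08} and A. Furman \cite[Theorem 5.21]{Fu09}. The criterion yields a homomorphism defined on a finite index subgroup of $\Gamma$, and a further argument extends it to the closure. The later versions for other translation actions that we know of (e.g. \cite{Io14,CR26}) also proceed by untwisting a cocycle.

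Our point is that $\sigma$ itself is, up to conjugation, the homomorphism being sought. Indeed, $\rho_{st}(x)=\rho_s(x)\rho_t(xs)$, and three sets of measure greater than $\frac{2}{3}$ have a common point, so $\sigma(st)=\sigma(s)\sigma(t)$. This makes both the untwisting criterion and the extension argument unnecessary. Moreover, part (1) of Theorem \ref{B} is an exact formula for $\theta$ on a non-null set, so the equality of indices in Theorem \ref{A} follows by computing the measure of one set. The only tools we use are the theorems of Lusin and Fubini and the basic properties of Haar measure.

{\bf Remarks.}
\begin{itemize}
\item Recovering a homomorphism from the most frequent value of $\theta(x)^{-1}\theta(xt)$ is the majority argument of homomorphism testing, due to M. Blum, M. Luby and R. Rubinfeld \cite{BLR93}; see \cite{BCLR08} for non-abelian groups. We are not aware of an earlier use of it to prove Theorem \ref{A}.
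\item The closest earlier argument in orbit equivalence is Furman's proof of \cite[Theorem 5.21]{Fu09}, which also intersects sets of large measure. There this is done to obtain an identity between the $\Lambda$-valued maps which conjugate a cocycle to its right translates. These maps must first be constructed, and then assembled into a map which untwists the cocycle.
\item Our proof uses the fact that $w$ comes from a map $\theta$. It does not reprove \cite[Theorem 3.1]{Io13}, which concerns arbitrary cocycles. It does recover \cite[Theorem 4.1]{Io13}, the homomorphism rigidity theorem behind the profinite applications of that paper (see Corollary \ref{ae}).
\end{itemize}

\subsection{Organization of the paper}
Section \ref{prelim} contains one lemma on spectral gap. Theorem \ref{B} is proved in Section \ref{homrig} and Theorem \ref{A} in Section \ref{proofA}.

\section{Preliminaries}\label{prelim}

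Let $G$ be a metrizable profinite group. Its open normal subgroups form a neighborhood basis at the identity $e$, and $m_G$ is invariant under both left and right translations. We use Lusin's theorem in the following form (see \cite[Theorems 17.11 and 17.12]{Ke95}): if $f$ is a Borel map from a conull Borel set $X\subset G$ to a Polish space, then $X$ contains compact sets, of measure arbitrarily close to $1$, on which $f$ is continuous.

Spectral gap enters through the following version of \cite[Lemma 2.5]{Io13}.

\begin{lemma}\label{majority}
Let $\Gamma\curvearrowright(X,\mu)$ be a p.m.p. action of a countable group with spectral gap. Then there are a finite set $F\subset\Gamma$ and $\varepsilon\in(0,\frac{1}{2})$ with the following property. If $\rho$ is a Borel map from $X$ to a Polish space and
$$\mu(\{x\in X\;|\;\rho(gx)=\rho(x)\})>1-\varepsilon,\;\;\;\text{for all $g\in F$,}$$
then $\rho$ is constant on a set of measure greater than $\frac{2}{3}$.
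\end{lemma}

{\it Proof.} By spectral gap, there are a finite set $F\subset\Gamma$ and $\kappa\in(0,1)$ such that $\max_{g\in F}\|\xi\circ g-\xi\|_2^2\geqslant\kappa\|\xi\|_2^2$, for every $\xi\in L^2(X,\mu)$ of mean zero. Put $\varepsilon=\frac{2}{9}\kappa$. Taking $\xi=1_A-\mu(A)$, we see that
$$\max_{g\in F}\mu(g^{-1}A\,\triangle\, A)\geqslant\kappa\,\mu(A)(1-\mu(A))\geqslant\varepsilon,\;\;\;\text{whenever $\mu(A)\in[\tfrac{1}{3},\tfrac{2}{3}]$.}$$
If $A$ is the preimage of a Borel set under $\rho$, then $g^{-1}A\,\triangle\, A\subset\{x\;|\;\rho(gx)\not=\rho(x)\}$. Hence no such preimage has measure in $[\frac{1}{3},\frac{2}{3}]$.

Every Polish space admits a Borel injection into $\mathbb R$, so we may assume that $\rho$ is real-valued. Let $c$ be a median of $\rho$. The sets $\{\rho\leqslant c\}$ and $\{\rho\geqslant c\}$ have measure at least $\frac{1}{2}$, hence greater than $\frac{2}{3}$. Their intersection $\{\rho=c\}$ therefore has measure greater than $\frac{1}{3}$, hence greater than $\frac{2}{3}$.
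\hfill$\blacksquare$

\section{Homomorphism rigidity and proof of Theorem \ref{B}}\label{homrig}

{\it Proof of Theorem \ref{B}.} Let $F$ and $\varepsilon$ be given by Lemma \ref{majority} for $\Gamma\curvearrowright(G,m_G)$. On the conull Borel set $X=\{x\in G\;|\;\theta(\Gamma x)\subset\Lambda\theta(x)\}$, the formula $w_g(x)=\theta(gx)\theta(x)^{-1}$ defines Borel maps $w_g:X\rightarrow\Lambda$, where $\Lambda$ is given the discrete topology. By Lusin's theorem, there is a compact set $K\subset X$ with $m_G(K)>1-\frac{\varepsilon}{2}$ on which $\theta$ and the maps $w_g$, $g\in F$, are continuous. For $t\in G$, put $K_t=K\cap Kt^{-1}$, so that $m_G(K_t)>1-\varepsilon$.

The set $\{x^{-1}y\;|\;x,y\in K\text{ and }w_g(x)\not=w_g(y)\text{ for some }g\in F\}$ is compact and does not contain $e$. Choose an open normal subgroup $G_0<G$ disjoint from it. Then
\begin{equation}\label{locconst}
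w_g(xt)=w_g(x),\;\;\;\text{for all $g\in F$, $t\in G_0$ and $x\in K_t$.}
\end{equation}

{\bf Claim 1.} For every $t\in G_0$, there is $\sigma(t)\in H$ such that the set
$$A_t=\{x\in G\;|\;\theta(xt)=\theta(x)\sigma(t)\}$$
has measure greater than $\frac{2}{3}$.

{\it Proof of Claim 1.} Let $\rho_t(x)=\theta(x)^{-1}\theta(xt)$. If $g\in F$ and $x\in K_t$, then \eqref{locconst} gives
$$\rho_t(gx)=\theta(x)^{-1}w_g(x)^{-1}w_g(xt)\theta(xt)=\rho_t(x).$$
Since $m_G(K_t)>1-\varepsilon$, Lemma \ref{majority} applies to $\rho_t$.
\hfill$\square$

\vskip 0.05in
{\bf Claim 2.} $\sigma:G_0\rightarrow H$ is a continuous homomorphism.

{\it Proof of Claim 2.} Let $s,t\in G_0$. The sets $A_{st}$, $A_ts^{-1}$ and $A_s$ have measure greater than $\frac{2}{3}$, so they have a common point $x$. Then
$$\theta(x)\sigma(st)=\theta(xst)=\theta(xs)\sigma(t)=\theta(x)\sigma(s)\sigma(t),$$
and thus $\sigma$ is a homomorphism.

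Let $U$ be an open neighborhood of the identity in $H$. Since $\theta$ is continuous on $K$, the set $C=\{x^{-1}y\;|\;x,y\in K\text{ and }\theta(x)^{-1}\theta(y)\notin U\}$ is compact and does not contain $e$. Let $t\in G_0\setminus C$. As $m_G(K_t)>\frac{1}{2}$, we can pick $x\in K_t\cap A_t$, and then $\sigma(t)=\theta(x)^{-1}\theta(xt)\in U$. So $\sigma$ is continuous at $e$, hence everywhere.
\hfill$\square$

\vskip 0.05in
By Claim 2, the set $\{(x,t)\in G\times G_0\;|\;x\in A_t\}$ is Borel, and by Claim 1 its measure exceeds $\frac{2}{3}m_G(G_0)$. Fubini's theorem provides $x_0\in G$ such that
$$T=\{t\in G_0\;|\;\theta(x_0t)=\theta(x_0)\sigma(t)\}$$
has measure greater than $\frac{2}{3}m_G(G_0)$. Since $G_0$ is normal, we can define a continuous homomorphism $\delta:G_0\rightarrow H$ by
$$\delta(g)=\theta(x_0)\,\sigma(x_0^{-1}gx_0)\,\theta(x_0)^{-1}.$$
With this choice $E=x_0Tx_0^{-1}$, which proves (1).

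To prove (2), let $g\in G_0$. By (1), the set $E\cap g^{-1}E$ has positive measure. If $u$ belongs to this set and $x=ux_0$, then $\theta(gx)=\delta(gu)\theta(x_0)=\delta(g)\theta(x)$.
\hfill$\blacksquare$

\section{Proof of Theorem \ref{A}}\label{proofA}

\subsection{The ``if'' assertions}
Let $(G_0,H_0,\delta)$ be a triple as in the statement. For $x,y\in G_0$ we have $yx^{-1}\in\Gamma$ if and only if $\delta(y)\delta(x)^{-1}\in\Lambda$. So $\delta$ is a reduction on $G_0$. It also carries $m_{G_0}$ to $m_{H_0}$, by uniqueness of Haar measure. Hence it is a stable orbit equivalence when $H_0$ is open.

Since $\Gamma$ is dense, we can write $G=\sqcup_{i=1}^kg_iG_0$ with $g_i\in\Gamma$. For any $h_1,\dots,h_k\in\Lambda$, the formula $\theta(g_ix)=h_i\delta(x)$, $x\in G_0$, defines a reduction on all of $G$. If $H_0$ is open of index $k$, then by density of $\Lambda$ we can arrange that $H=\sqcup_{i=1}^kh_iH_0$. In this case $\theta$ is a measure preserving bijection, hence an orbit equivalence.

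\subsection{The ``only if'' assertion of part (2)}\label{part2}
We assume only that $\theta:G\rightarrow H$ is Borel and is a reduction on a conull $\Gamma$-invariant Borel set $X\subset G$. Let $G_0$, $\delta$, $x_0$ and $E$ be given by Theorem \ref{B}. If $g\in G_0$, then by Theorem \ref{B}(2) there is $x$ such that $x,gx\in X$ and $\theta(gx)=\delta(g)\theta(x)$. Therefore
\begin{equation}\label{iff}
g\in\Gamma\;\Longleftrightarrow\;gx\in\Gamma x\;\Longleftrightarrow\;\theta(gx)\in\Lambda\theta(x)\;\Longleftrightarrow\;\delta(g)\in\Lambda.
\end{equation}
In particular, the compact group $\ker(\delta)$ is contained in $\Gamma$, so it is countable. It is then finite, since its Haar probability measure gives all points the same mass.

Let $G_1<G_0$ be any open subgroup which meets $\ker(\delta)$ trivially, and put $H_1=\delta(G_1)$. Then $H_1$ is compact, $\delta_{|G_1}:G_1\rightarrow H_1$ is a continuous isomorphism, and $\delta(\Gamma\cap G_1)=\Lambda\cap H_1$ by \eqref{iff}. Thus $(G_1,H_1,\delta_{|G_1})$ is the required triple.

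\subsection{The ``only if'' assertions of part (1)}
Let $\theta:A\rightarrow B$ be a stable orbit equivalence. By ergodicity, $X=\Gamma A$ is conull. Enumerate $\Gamma$ as $g_1=e,g_2,\dots$, and extend $\theta$ to $X$ by setting $\theta(x)=\theta(g_nx)$, for the least $n$ such that $g_nx\in A$. Let $\theta$ be constant off $X$. Then $\theta$ is a reduction on $X$, so Subsection \ref{part2} applies, and we keep its notation.

If $N\subset H$ is a null Borel set, then $X\cap\theta^{-1}(N)\subset\Gamma(A\cap\theta^{-1}(N))$ is null. But $\theta$ maps the non-null set $Ex_0$ into $\delta(G_0)\theta(x_0)$. Hence $\delta(G_0)$ is not null, and so it has finite index in $H$. The closed subgroup $H_1$ has finite index in $\delta(G_0)$, and is therefore open in $H$. This proves the assertion on stable orbit equivalence.

Finally, suppose that $A$ and $B$ are conull, so that $\theta_{|A}$ preserves measure. If $g\in\ker(\delta)$, then Theorem \ref{B}(2) gives $x$ such that $x,gx\in A$ and $\theta(gx)=\theta(x)$. Since $\theta$ is injective on $A$, we get $g=e$. We may thus take $G_1=G_0$ and $H_1=\delta(G_0)$. The set $E'=E\cap Ax_0^{-1}$ is not null, and $\theta(E'x_0)=\delta(E')\theta(x_0)$. As $\delta$ carries $m_{G_1}$ to $m_{H_1}$, we obtain
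$$m_G(E')=m_H(\theta(E'x_0))=m_H(\delta(E'))=\frac{[G:G_1]}{[H:H_1]}\,m_G(E').$$
Hence $[G:G_1]=[H:H_1]$, and Theorem \ref{A} is proved.
\hfill$\blacksquare$

\subsection{An almost everywhere form of Theorem \ref{B}}
Although it was not needed above, we record that \cite[Theorem 4.1]{Io13} follows as well.

\begin{corollary}\label{ae}
Under the hypotheses of Theorem \ref{B}, there are an open subgroup $G_0<G$, a continuous homomorphism $\delta':G_0\rightarrow H$ with $\delta'(\Gamma\cap G_0)\subset\Lambda$, a Borel map $\phi:G_0\rightarrow\Lambda$ and $h\in H$ such that $\theta(x)=\phi(x)\delta'(x)h$, for almost every $x\in G_0$.

In particular, $\theta(gx)\theta(x)^{-1}=\phi(gx)\delta'(g)\phi(x)^{-1}$, for every $g\in\Gamma\cap G_0$ and almost every $x\in G_0$.
\end{corollary}

{\it Proof.} Take $G_0$, $\delta$, $x_0$ and $E$ from Theorem \ref{B}. The set $X=\{x\in G\;|\;\theta(\Gamma x)\subset\Lambda\theta(x)\}$ is conull and $\Gamma$-invariant, so Theorem \ref{B}(2) gives $\delta(\Gamma\cap G_0)\subset\Lambda$. Write $x_0=z\gamma$ with $z\in G_0$ and $\gamma\in\Gamma$. Put $\delta'(x)=\delta(\gamma x\gamma^{-1})$ and $h=\delta(z)^{-1}\theta(x_0)$. Then $\delta'(\Gamma\cap G_0)\subset\Lambda$, and $\theta(\gamma x)=\delta'(x)h$ for all $x$ in the non-null set $\gamma^{-1}Ex_0\subset G_0$.

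It follows that $D=\{x\in G_0\cap X\;|\;\theta(x)\in\Lambda\delta'(x)h\}$ is non-null and $(\Gamma\cap G_0)$-invariant. By ergodicity $\Gamma D$ is conull in $G$, and so $D=\Gamma D\cap G_0$ is conull in $G_0$. It remains to let $\phi(x)=\theta(x)h^{-1}\delta'(x)^{-1}$ on $D$ and $\phi(x)=e$ elsewhere.
\hfill$\blacksquare$

\end{document}
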